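\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gc}{\gamma_{\mathrm c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\step}[1]{\textbf{Step~#1.}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
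\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Supercritical Gaussian multiplicative chaos\\ for arbitrary mollifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the renormalised supercritical Gaussian multiplicative chaos converges stably for every log-correlated Gaussian field and every compactly supported mollifier of finite logarithmic energy. The regular part of the covariance only has to be continuous, and we give a formula for the constant through which the mollifier enters the limit. For a general class of approximations, we also show that the extremal process converges to a decorated Poisson process driven by the critical chaos and, under a H\"older condition, that the recentred maximum converges.
\end{abstract}

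\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Let $D\subseteq\R^d$, $d\ge1$, be a domain. A \emph{log-correlated Gaussian field} on $D$ is a centred Gaussian random distribution $X$ with covariance
\begin{equation}\label{e:K}
K(x,y)=-\log|x-y|+g(x,y)\;,\qquad g\in C(D\times D)\;.
\end{equation}
The theory of Gaussian multiplicative chaos (GMC), which goes back to Kahane \cite{Kah}, gives a meaning to $e^{\gamma X(x)}dx$ by approximating $X$ with functions and renormalising. The outcome depends on the position of $\gamma$ relative to
\[
\gc=\sqrt{2d}\;.
\]
For $\gamma<\gc$, the limit exists for every continuous $g$ and is the same for a very wide class of approximations \cite{Ber,Sha}. For $\gamma=\gc$, convolution approximations are known to converge when $g\in H^s_{\mathrm{loc}}(D\times D)$ for some $s>d$, see \cite{DRSV,JS,JSW,Pow,Lac}.

We are concerned with the \emph{supercritical} regime $\gamma>\gc$, in which the limit is atomic and is carried by the highest peaks of the approximating field. Madaule, Rhodes and Vargas \cite{MRV} proved convergence for white noise cut-offs of $\star$-scale invariant fields and of planar free fields, and predicted that the same holds for any smooth mollifier. Building on their study \cite{BHa} of the shape of the peaks, Bertacco and Hairer \cite[Theorem~A]{BHb} confirmed this under two assumptions. The first is that $g\in H^s_{\mathrm{loc}}$ for some $s>d$. The second is that the mollifier $\rho$ is smooth, that its moments of orders $1,\dots,d-1$ vanish, and that $|\hat\rho|$ has a local maximum at the origin. For $d\ge3$ this excludes every non-negative mollifier. They left open whether such a condition is needed, and whether Madaule's theorem \cite{Mad} on the maximum extends to convolution approximations of general fields. In this paper we remove both assumptions, answer both questions, and describe the whole extremal process.

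\subsection{Definitions and assumptions}
Throughout, $X$ is any field with covariance \eqref{e:K}, and we write
\[
t=\log(1/\eps)\;,\qquad m_t=\gc t-\frac{3}{2\gc}\log t\;.
\]
A \emph{mollifier} is a compactly supported finite signed measure $\rho$ on $\R^d$, with total mass one, whose Fourier transform $\hat\rho(\omega)=\int e^{-i\omega\cdot x}\rho(dx)$ satisfies
\begin{equation}\label{e:energy}
\int_{|\omega|\ge1}|\hat\rho(\omega)|^2\,|\omega|^{-d}\,d\omega<\infty\;.
\end{equation}
We let $\rho_\eps$ be the image of $\rho$ under $x\mapsto\eps x$, and $X_{(\eps)}=\rho_\eps*X$. The \emph{logarithmic energy} $\mathcal E(\rho)$ is the value at $0$ of the continuous function $-\rho*\check\rho*\log|\cdot|$, where $\check\rho$ is the reflection of $\rho$.

\begin{remark}
Condition \eqref{e:energy} cannot be weakened, since it is exactly what is needed for $X_{(\eps)}(x)$ to exist as a random variable (see Lemma~\ref{l:conv}). It holds if $\rho$ has a density in $L^2$, and for the uniform measure on a sphere when $d\ge2$. We do not require $X_{(\eps)}$ to have continuous, or even bounded, sample paths.
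\end{remark}

Our method uses only the covariance of the approximation. We allow finite families of approximations, so that different mollifiers can be compared. A \emph{cell} is a set $z+[0,1)^d$ with $z\in\Z^d$.

\begin{definition}\label{d:adm}
Let $I=\{1,\dots,|I|\}$ be finite. Let $\mathbf X_\eps=(X^i_\eps)_{i\in I}$ be measurable centred $\R^I$-valued Gaussian fields, defined on any given compact subset of $D$ once $\eps$ is small, and put $K^{ij}_\eps(x,y)=\E[X^i_\eps(x)X^j_\eps(y)]$. The family is \emph{admissible} if the following hold as $\eps\to0$, uniformly for $x,y$ in compact subsets of $D$.
\begin{enumerate}[(H1)]
\item $K^{ij}_\eps(x,y)=-\log(|x-y|\vee\eps)+O(1)$.
\item For each $\delta>0$, $K^{ij}_\eps(x,y)=K(x,y)+o(1)$ when $|x-y|\ge\delta$.
\item For each $R>0$, $K^{ij}_\eps(x,y)=t+g(x,x)+k^{ij}(x/\eps,y/\eps)+o(1)$ when $|x-y|\le R\eps$. Here $k^{ij}$ is continuous on every product of two cells, $k^{ij}(u+z,v+z)=k^{ij}(u,v)$ for $z\in\Z^d$, and $k^{ij}(u,v)+\log|u-v|\to0$ as $|u-v|\to\infty$.
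\item $\langle X^1_\eps,\varphi\rangle\to\langle X,\varphi\rangle$ in probability for every $\varphi\in C_c^\infty(D)$.
\end{enumerate}
An admissible approximation with $|I|=1$ is \emph{regular} if there is $\zeta>0$ such that, locally uniformly,
\begin{equation}\label{e:regular}
|K_\eps(x,y)-K_\eps(x',y)|\le C\,(|x-x'|/\eps)^{\zeta}\qquad\text{whenever $x/\eps$ and $x'/\eps$ lie in the same cell.}
\end{equation}
\end{definition}

\begin{remark}
Any finite family of convolution approximations is admissible (Lemma~\ref{l:conv}). Conditions (H1)--(H3) are modelled on the assumptions of Ding, Roy and Zeitouni \cite{DRZ}. We ask only that $k^{ij}$ be periodic, so that piecewise constant extensions of lattice fields are allowed. Without (H4), our results hold with convergence in law in place of stable convergence.
\end{remark}

\subsection{Main results}
We denote by $\mu_{\gc}$ the critical GMC of $X$. Its existence for every continuous $g$ is proved in Proposition~\ref{p:crit}, and it coincides with the measure used in \cite{BHb} under the assumptions made there. For $\gamma>\gc$ we set $\alpha=\gc/\gamma$ and
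\[
\nu(dx)=e^{dg(x,x)}\mu_{\gc}(dx)\;,\qquad \bar\mu_{\gc}(dx)=e^{-\gamma\gc g(x,x)/2}\,\nu(dx)\;.
\]
Given a measure $\lambda$ on $D$, let $\mathcal P_\gamma[\lambda]=\sum_n z_n\delta_{x_n}$, where $(x_n,z_n)$ are the points of a Poisson process with intensity $\lambda(dx)\otimes z^{-1-\alpha}dz$. Poisson processes with a random intensity are always sampled conditionally on $X$.

To describe the constant in our first theorem, let $N$ be a standard Gaussian vector in $\R^d$ and set $\mathfrak b=\sqrt2\,e^{-\E\log|N|}$. Let $W_R$ be the stationary centred Gaussian field with
\begin{equation}\label{e:WRconv}
\E[W_R(u)W_R(0)]=\frac1{|\mathbb S^{d-1}|}\int_{\R^d}\cos(\omega\cdot u)\,|\hat\rho(\omega)|^2\bigl(1-e^{-\mathfrak b^2R^2|\omega|^2/2}\bigr)^2\frac{d\omega}{|\omega|^d}\;,
\end{equation}
and put $\xi_R=R^{-\gamma\gc}\int_{[0,R)^d}e^{\gamma W_R(u)}du$.

\begin{theoremA}\label{t:A}
Let $X$ be any log-correlated Gaussian field, let $\rho$ be any mollifier, and let $\gamma>\gc$. As $\eps\to0$, the measures
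\[
\mu_{\gamma,(\eps)}(dx)=|\log\eps|^{\frac{3\gamma}{2\gc}}\,\eps^{-(\gamma/\sqrt2-\sqrt d)^2}\,e^{\gamma X_{(\eps)}(x)-\frac{\gamma^2}2\E[X_{(\eps)}(x)^2]}\,dx
\]
converge $\sigma(X)$-stably to $a_{\gamma,\rho}\,\mathcal P_\gamma[\bar\mu_{\gc}]$, where
\begin{equation}\label{e:const}
a_{\gamma,\rho}=e^{-\gamma^2\mathcal E(\rho)/2}\Bigl(\frac{\sqrt{2/\pi}}{\gamma^2}\lim_{R\to\infty}\E\bigl[\xi_R^{\alpha}\log_+\xi_R\bigr]\Bigr)^{1/\alpha}\;.
\end{equation}
The limit in \eqref{e:const}, taken along powers of two, exists and belongs to $(0,\infty)$.
\end{theoremA}

The second result concerns the \emph{extremal process}, which is the measure on $D\times\R^I$ given by
\[
\Xi_\eps(F)=\eps^{-d}\int F\bigl(x,\mathbf X_\eps(x)-m_t\one\bigr)\,dx\;,\qquad \one=(1,\dots,1)\;.
\]
We write $\tau_h$ for the translation of a measure on $\R^I$ by $h\one$.

\begin{theoremA}\label{t:B}
Let $(\mathbf X_\eps)$ be admissible. There is an almost surely non-zero, locally finite random measure $\mathcal D$ on $\R^I$, whose law depends only on $(k^{ij})$, such that $\Xi_\eps$ converges $\sigma(X)$-stably to
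\[
\Xi=\sum_n\delta_{x_n}\otimes\tau_{h_n}\mathcal D_n\;.
\]
Here $(x_n,h_n)$ is a Poisson process with intensity $\nu(dx)\otimes e^{-\gc h}dh$, and the $\mathcal D_n$ are copies of $\mathcal D$, independent of each other and of everything else. Moreover, jointly with this convergence and jointly in $i\in I$ and in finitely many $\gamma>\gc$,
\begin{equation}\label{e:joint}
\eps^{-d}e^{\gamma(X^i_\eps(x)-m_t)}dx\;\longrightarrow\;\sum_n e^{\gamma h_n}w_n^{i,\gamma}\,\delta_{x_n}\;,\qquad w_n^{i,\gamma}=\int e^{\gamma y_i}\,\mathcal D_n(d\mathbf y)\in(0,\infty)\;.
\end{equation}
\end{theoremA}

\begin{remark}
By \eqref{e:joint}, the supercritical measures built at the same scale from different mollifiers, or with different values of $\gamma$, have their atoms at the \emph{same} points in the limit. Changing the mollifier only multiplies the masses by i.i.d.\ factors. By taking the mollifiers to be translates of one another, one also obtains the heights of the field at any finite set of microscopic offsets from a high point.
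\end{remark}

\begin{theoremA}\label{t:C}
Let $(X_\eps)$ be admissible and regular. There is $c_\infty\in(0,\infty)$, depending only on $k$, with the following property. Let $U_1,\dots,U_p$ be disjoint non-empty open sets, relatively compact in $D$, whose boundaries have Lebesgue measure zero. Then, for all $u_1,\dots,u_p\in\R$ and every bounded $\sigma(X)$-measurable $Z$,
\[
\lim_{\eps\to0}\E\Bigl[Z\,;\ \esssup_{U_j}X_\eps\le m_t+u_j\ \text{for all } j\Bigr]=\E\Bigl[Z\exp\Bigl(-c_\infty\sum_je^{-\gc u_j}\nu(U_j)\Bigr)\Bigr]\;.
\]
This applies in particular to $X_{(\eps)}$ for every continuous $g$ and every $\rho\in C_c^\infty(\R^d)$ of unit mass.
\end{theoremA}

Theorem~\ref{t:C} also covers ball averages, and circle averages in the plane when $g$ is locally H\"older continuous (Lemma~\ref{l:conv}). Convergence of the maximum was previously known for the martingale approximation of $\star$-scale invariant fields \cite{Mad}, for lattice fields \cite{BDZ,DRZ}, and for a mollified planar free field \cite{AcoT}. The closest precedents of Theorem~\ref{t:B} are \cite{BL}, for the planar discrete free field, and \cite{BHa}, for $\star$-scale invariant fields. See also \cite{GN} for Poisson--Dirichlet statistics of general lattice fields, and \cite{Won} for a different route from critical to supercritical GMC.

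\begin{remark}
We obtain $a_{\gamma,\rho}$ and the law of $\mathcal D$ as limits. We do not claim closed forms for them, and we do not construct the shape of a peak as a random function, as is done in \cite{BL,BHa}.
\end{remark}

The proof in \cite{BHb} rests on an exact decomposition of the mollified field, which is the origin of the condition on $\rho$. We use instead two inequalities between covariances, which place $X_\eps$ between two fields made of a macroscopic part, a $\star$-scale invariant part, and independent microscopic pieces. This three-scale scheme is inspired by \cite{DRZ}. Kahane's inequality was used to pass between nearby kernels in \cite{MRV,JS,BHb}. The two comparison fields are analysed through a law of large numbers for level sets, Proposition~\ref{p:level}, which is an analogue of a theorem of Cortines, Hartung and Louidor \cite{CHL} on branching Brownian motion. We prove it by the barrier method of \cite{Aid,BDZ,Lac}, and the resulting constant has the form familiar from \cite{ABK}. None of the convergence theorems of \cite{Mad,MRV,BHa,BHb} is used. The only results on log-correlated fields that we import are listed in Lemma~\ref{l:facts}.

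\subsection{Outline}
Section~\ref{s:prel} contains the comparison inequalities and the construction of the auxiliary fields. In Section~\ref{s:main} we deduce the three theorems from a single statement about Laplace functionals, Proposition~\ref{p:key}. That statement is proved in Section~\ref{s:sandwich}. Section~\ref{s:level}, which relies only on Section~\ref{s:prel}, deals with the level sets of a $\star$-scale invariant field.

\section{Background and preliminaries}\label{s:prel}

\subsection{Basic notation}
We write $C_c^+(D)$ for the non-negative continuous functions with compact support in $D$, and $\lambda(f)=\int f\,d\lambda$. Spaces of measures carry the vague topology. Random measures $\lambda_\eps$ converge \emph{$\sigma(X)$-stably} to $\lambda$ if $(Z,\lambda_\eps)$ converges in law to $(Z,\lambda)$ for every $\sigma(X)$-measurable random variable $Z$. Equivalently, $\E[Ze^{-\lambda_\eps(f)}]\to\E[Ze^{-\lambda(f)}]$ for all bounded such $Z$ and all $f\in C_c^+$. For deterministic $\lambda$, Campbell's formula gives
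\begin{equation}\label{e:campbell}
\E e^{-\mathcal P_\gamma[\lambda](f)}=\exp\bigl(-\alpha^{-1}\Gamma(1-\alpha)\,\lambda(f^\alpha)\bigr)\;.
\end{equation}
The letter $\beta$ denotes a standard Brownian motion, with expectation $\mathbf E$. A \emph{smooth mollifier} is a non-negative function in $C_c^\infty(\R^d)$ with unit mass. We often use the elementary bound
\begin{equation}\label{e:mult}
|e^{-z}-e^{-ze^{h}}|\le|h|\;,\qquad z\ge0\;,\ h\in\R\;.
\end{equation}

\subsection{Comparison inequalities}
\begin{lemma}\label{l:kahane}
Let $Y,Y'$ be measurable centred Gaussian fields on a finite measure space $(P,\lambda)$, with bounded covariances $C,C'$. Set $\mathcal Z(Y)=\int e^{Y-\frac12\E Y^2}d\lambda$.
\begin{enumerate}[(i)]
\item If $C\le C'$, then $\E\Phi(\mathcal Z(Y))\le\E\Phi(\mathcal Z(Y'))$ for every bounded continuous convex $\Phi$ on $[0,\infty)$.
\item If $C\le C'+\eta$, then $\E e^{-\mathcal Z(Y)}\le\E e^{-\mathcal Z(Y')}+\eta$.
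\item If in addition $|C-C'|\le\eta$ on the diagonal, then $\E e^{-\lambda(e^Y)}\le\E e^{-\lambda(e^{Y'})}+2\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For finite $P$, (i) is Kahane's inequality \cite{Kah}. The general case follows on replacing $\lambda$ by the empirical measure of an i.i.d.\ sample. For (ii), apply (i) to $Y$ and $Y'+\beta_\eta$. By It\^o's formula, the derivative in $\eta$ of $\mathbf E\exp(-ze^{\beta_\eta-\eta/2})$ is at most $\frac12\sup_{w\ge0}w^2e^{-w}\le1$. For (iii), apply (ii) with the measure $e^{\frac12\E Y^2}\lambda$ and use \eqref{e:mult}.
\end{proof}

\subsection{A $\star$-scale invariant field}
Fix a smooth, radial, non-negative, positive definite function $\kappa$, supported in the unit ball, with $\kappa(0)=1$. Let $(X^\star_u(x))$ be the continuous centred Gaussian field with
\[
\E[X^\star_u(x)X^\star_v(y)]=K^\star_{0,u\wedge v}(x-y)\;,\qquad K^\star_{u,v}(x)=\int_u^v\kappa(e^{s}x)\,ds\;.
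\]
We put $X^\star_{u,v}=X^\star_v-X^\star_u$, write $(\mathcal F_u)$ for the natural filtration, and omit the indices when $(u,v)=(0,\infty)$. For each $x$, the process $X^\star_\cdot(x)$ is a Brownian motion. Its increments after time $u$ are independent at points at distance at least $e^{-u}$. The field $X^\star_{L,L+u}(e^{-L}x)$ has the law of $X^\star_u(x)$. The function $K^\star(x)+\log|x|$ is continuous, and we call $g^\star$ its value at $0$. Uniformly in $u$ and $x\neq0$,
\begin{equation}\label{e:Kstar}
K^\star_{u,\infty}(x)=\log_+(e^{-u}/|x|)+O(1)\;.
\end{equation}

\begin{lemma}\label{l:facts}
There is a locally finite, non-atomic random measure $\mu^\star$ with full support such that, for every bounded Borel set $U$, the following hold.
\begin{enumerate}[(i)]
\item Almost surely, $\sup_{u\ge0}\sup_U(X^\star_u-\gc u)<\infty$ and, as $u\to\infty$,
\[
\int_Ue^{\gc X^\star_u-du}\,dx\to0\;,\qquad\int_U(\gc u-X^\star_u)e^{\gc X^\star_u-du}\,dx\to\mu^\star(U)\;.
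\]
\item For every smooth mollifier, $\sqrt{\pi t/2}\,e^{\gc X^\star_{(\eps)}-d\Var X^\star_{(\eps)}}dx\to\mu^\star$ in probability.
\item There is $C$ such that $\P(\sup_UX^\star_u\ge m_u+z)\le Ce^{-z/C}$ for all $z\ge0$ and all large $u$.
\end{enumerate}
\end{lemma}
Parts (i) and (ii) originate in \cite{DRSV,JS}, and are proved in this form in \cite{Lac}. Part (iii) is a special case of \cite[Theorem~1.1]{Aco}.

We write $\mu^\star_L$ for the corresponding measure built from $X^\star_{L,\infty}$. Thus $e^{dL}\mu^\star_L(e^{-L}\,\cdot)$ is the critical GMC of the rescaled field $X^\star_{L,L+u}(e^{-L}x)$. By (ii), we have $\mu^\star_L=e^{\gc X^\star_{L,L'}-d(L'-L)}\mu^\star_{L'}$ for $L\le L'$.

\subsection{The macroscopic field and the critical GMC}
The following approximation takes the place of the exact decomposition of \cite{JSW}.

\begin{lemma}\label{l:ref}
For every compact $A\subset D$ and $\eta>0$, there are $L>0$ and a continuous centred Gaussian field $G$ on $A$ such that
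\[
\hat K(x,y)=\E[G(x)G(y)]+K^\star_{L,\infty}(x-y)
\]
satisfies $|\hat K-K|\le\eta$ on $A\times A$. In particular, $|\Var G(x)-L+g^\star-g(x,x)|\le\eta$ on $A$.
\end{lemma}
\begin{proof}
Let $\vartheta$ be a smooth mollifier, and let $\mathsf T$ denote convolution with $\vartheta_\delta$ in both variables. The smooth kernel $K^\star_{0,L}-\mathsf TK^\star_{0,L}$ is positive definite because $|\hat\vartheta|\le1$. Let $G$ be the sum of a copy of $\vartheta_\delta*X$ and an independent field with this covariance. Then
\[
\hat K-K=\bigl[\mathsf T(K-K^\star)-(K-K^\star)\bigr]+\mathsf TK^\star_{L,\infty}\;.
\]
Since $K-K^\star$ is continuous, the bracket is uniformly small on $A\times A$ for small $\delta$. The last term is at most $\|\vartheta_\delta\|_\infty\|K^\star_{L,\infty}\|_{L^1}\le C\delta^{-d}e^{-dL}$, which is small for large $L$.
\end{proof}

We take $G$ independent of $X^\star$, and set $\hat\mu=e^{\gc G-d\Var G}\mu^\star_L$ on $A$.

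\begin{proposition}\label{p:crit}
For every smooth mollifier, $\sqrt{\pi t/2}\,e^{\gc X_{(\eps)}-d\Var X_{(\eps)}}dx$ converges in probability to a locally finite measure $\mu_{\gc}$, which does not depend on the mollifier. This measure has full support, and almost surely does not charge a given compact Lebesgue-null set. In the setting of Lemma~\ref{l:ref}, for $f\in C_c^+$ supported in the interior of $A$,
\begin{equation}\label{e:muhat}
|\E e^{-\mu_{\gc}(f)}-\E e^{-\hat\mu(f)}|\le2d\eta\;.
\end{equation}
\end{proposition}
\begin{proof}
Let $\mu_\eps,\mu'_{\eps'}$ be the approximating measures for two smooth mollifiers, and let $\hat\mu_\eps,\hat\mu'_{\eps'}$ be their analogues for $G+X^\star_{L,\infty}$. The latter both converge in probability to $\hat\mu$, by Lemma~\ref{l:facts}(ii). Apply Lemma~\ref{l:kahane}(ii), in both directions, on two disjoint copies of the support of $f$. For $z,z'\ge0$ and small $\eps,\eps'$, this gives
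\[
\bigl|\E e^{-z\mu_\eps(f)-z'\mu'_{\eps'}(f)}-\E e^{-z\hat\mu_\eps(f)-z'\hat\mu'_{\eps'}(f)}\bigr|\le2d\eta\;.
\]
Expanding the square, we get $\limsup_{\eps,\eps'\to0}\E(e^{-\mu_\eps(f)}-e^{-\mu'_{\eps'}(f)})^2\le8d\eta$. As $\eta$ is arbitrary, $\mu_\eps(f)$ converges in probability in $[0,\infty]$, and the limit satisfies \eqref{e:muhat}. Using \eqref{e:muhat} for $zf$, with $z\to0$ and $z\to\infty$, we see that the limit is finite, and positive if $f\ne0$, with probability at least $1-2d\eta$, hence almost surely. Convergence for every $f$ gives convergence of the measures. For the claim on null sets, let $f$ decrease to an indicator function in \eqref{e:muhat} and use Lemma~\ref{l:facts}(i).
\end{proof}

When $g\in H^s_{\mathrm{loc}}$ with $s>d$, this is the measure given by the derivative normalisation \cite{JSW,Pow}.

\subsection{The microscopic field}
Consider an admissible family. By (H1) and (H3), $k^{ij}(u,v)+\log(|u-v|\vee1)$ is bounded. Let $z_\eps\in\Z^d$ be such that $\eps z_\eps$ converges to a point of $D$. By (H3), the covariance of the field $X^i_\eps(\eps z_\eps+\eps u)-X^1_\eps(\eps z_\eps)$ converges to
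\[
k^{ij}(u,v)-k^{i1}(u,0)-k^{1j}(0,v)+k^{11}(0,0)\;.
\]
There is therefore a centred Gaussian field $(Y^i(u))$ on $\R^d\times I$ with this covariance. It is continuous in $L^2$ on each cell, so we may take it measurable. Let $\theta$ be the density of $\mathfrak bN$, let $\theta_R=R^{-d}\theta(\cdot/R)$, and define
\[
W^i_R=Y^i-\theta_R*Y^1\;.
\]

\begin{lemma}\label{l:W}
The law of $(W^i_R)_{i\in I}$ is invariant under translations by $\Z^d$. There is a continuous function $\psi\ge0$ with $\psi(0)=0$ such that, uniformly in $u,v\in\R^d$ as $R\to\infty$,
\begin{equation}\label{e:covW}
\E[W^i_R(u)W^j_R(v)]=k^{ij}(u,v)+\log R+\psi\bigl((u-v)/R\bigr)+o(1)\;.
\end{equation}
\end{lemma}
\begin{proof}
The covariance equals
\[
k^{ij}(u,v)-[k^{i1}(u,\cdot)*\theta_R](v)-[k^{1j}(\cdot,v)*\theta_R](u)+[k^{11}*(\theta_R\otimes\theta_R)](u,v)\;,
\]
which gives the invariance. The function $|k^{ij}(u,v)+\log|u-v||$ is dominated by a locally integrable function of $u-v$ that vanishes at infinity. We may thus replace $k$ by $-\log|u-v|$ in the three averages, at the cost of a uniform $o(1)$. This yields \eqref{e:covW} with $\psi=(2\theta-\theta*\theta)*\log|\cdot|$. The choice of $\mathfrak b$ makes $\psi(0)=0$. Finally, $-\log|\cdot|$ has spectral density $|\mathbb S^{d-1}|^{-1}|\omega|^{-d}$ away from the origin, so that
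\[
\psi(w)-\psi(0)=\frac1{|\mathbb S^{d-1}|}\int(1-\cos\omega\cdot w)\,\hat\theta(\omega)\bigl(2-\hat\theta(\omega)\bigr)\frac{d\omega}{|\omega|^{d}}\ge0\;.\qedhere
\]
\end{proof}

\section{Proof of main results}\label{s:main}
Fix an admissible family and exponents $\gamma_i>\gc$, $i\in I$. Put $\alpha_i=\gc/\gamma_i$ and
\[
M^i_\eps(dx)=\eps^{-d}e^{\gamma_i(X^i_\eps(x)-m_t)}dx\;.
\]
From now on $R$ is a power of two and $r=\log R$. The letter $\ell$ denotes a positive dyadic rational, and $R$ is assumed so large that $Q_\ell=[0,\ell R)^d$ is a union of cells. For a finite union of cells $Q$, $a\in[0,\infty)^I$ and $y\in\R$, define
\[
\xi^i(Q)=\int_Qe^{\gamma_i(W^i_R(u)-\gc r)}du\;,\qquad\Phi_Q(a,y)=1-\exp\Bigl(-\sum_ia_ie^{-\gamma_iy}\xi^i(Q)\Bigr)\;,
\]
and
\begin{equation}\label{e:cR}
\phi_{R,\ell}(a,y)=\E\Phi_{Q_\ell}(a,y)\;,\qquad c_{R,\ell}(a)=\ell^{-d}\sqrt{2/\pi}\int_0^\infty ye^{\gc y}\phi_{R,\ell}(a,y)\,dy\;.
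\end{equation}
The three theorems follow from the next two statements, which are proved in Sections~\ref{s:sandwich} and~\ref{s:level} respectively.

\begin{proposition}\label{p:key}
The limit $c(a)=\lim_{R\to\infty}c_{R,1}(a)$ exists and is finite. The function $c$ is continuous, is positive for $a\neq0$, and satisfies
\begin{equation}\label{e:hom}
c\bigl((e^{\gamma_ih}a_i)_{i}\bigr)=e^{\gc h}c(a)\;,\qquad h\in\R\;.
\end{equation}
For $f=(f_i)_{i\in I}$ with $f_i\in C_c^+(D)$, and every bounded $\sigma(X)$-measurable $Z$,
\begin{equation}\label{e:key}
\lim_{\eps\to0}\E\Bigl[Z\exp\Bigl(-\sum_iM^i_\eps(f_i)\Bigr)\Bigr]=\E\Bigl[Z\exp\Bigl(-\int_Dc(f(x))\,\nu(dx)\Bigr)\Bigr]\;.
\end{equation}
\end{proposition}

\begin{lemma}\label{l:tight}
Let $A$ be compact with non-empty interior, let $\gamma>\gc$, and let $(\pi_n)_{n\ge1}$ be probability weights. Let $Y_\eps(x,n)$ be measurable centred Gaussian fields with $\E[Y_\eps(x,n)Y_\eps(y,n')]=-\log(|x-y|\vee\eps)+O(1)$, uniformly in $x,y\in A$ and in $n,n'$. Then the logarithm of
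\[
\sum_n\pi_n\,\eps^{-d}\int_Ae^{\gamma(Y_\eps(x,n)-m_t)}dx
\]
is tight as $\eps\to0$.
\end{lemma}

\subsection{Proof of Theorem~\ref{t:A}}
\begin{lemma}\label{l:conv}
Let $\rho$ be a compactly supported finite signed measure of unit mass, and let $\vartheta$ be a smooth mollifier. Then $(\vartheta_\delta*\rho_\eps*X)(x)$ converges in $L^2$ as $\delta\to0$ if and only if \eqref{e:energy} holds; the limit defines $X_{(\eps)}(x)$. For any mollifiers $\rho^1,\dots,\rho^{|I|}$, the family $(\rho^i_\eps*X)_{i}$ is admissible. The approximation $X_{(\eps)}$ is regular in each of the following cases:
\begin{enumerate}[(a)]
\item $\rho$ has a bounded density with $\|\rho(\cdot+h)-\rho\|_{L^1}\le C|h|^\zeta$ for some $\zeta>0$;
\item $d=2$, $\rho$ is uniform on the unit circle, and $g$ is locally H\"older continuous.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel $K-K^\star$ is continuous, so its contribution to the covariances converges as $\delta\to0$. The Fourier transform of $K^\star$ is $|\omega|^{-d}\int_0^{|\omega|}\hat\kappa(v)v^{d-1}dv$. It is bounded, and is asymptotic to a positive multiple of $|\omega|^{-d}$. The first claim follows by dominated convergence and Fatou's lemma. For the same reason, $k^{ij}=-\rho^i*\check\rho^j*\log|\cdot|$ is continuous, and
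\begin{equation}\label{e:convcov}
K^{ij}_\eps(x,y)=t+k^{ij}\bigl((x-y)/\eps\bigr)+\bigl((\rho^i_\eps\otimes\rho^j_\eps)*g\bigr)(x,y)\;.
\end{equation}
The last term converges to $g$ locally uniformly. Since the supports are compact, $k^{ij}(u)=-\log|u|+O(1/|u|)$ at infinity. This gives (H1)--(H3) and the existence of measurable versions. Condition (H4) holds because $\check\rho^1_\eps*\varphi\to\varphi$ in $C_c^\infty$.

In case (a), $\check\rho*\log|\cdot|$ has uniformly bounded oscillation on balls of any fixed radius, and $\rho(\cdot+h)-\rho$ has mean zero. Hence the last two terms of \eqref{e:convcov} both satisfy \eqref{e:regular}. In case (b), $k=-\rho*\log(|\cdot|\vee1)$ is Lipschitz and the last term is uniformly H\"older continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Apply Proposition~\ref{p:key} with $|I|=1$. By \eqref{e:hom}, $c(a)=c(1)a^\alpha$. By \eqref{e:convcov}, locally uniformly,
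\[
\mu_{\gamma,(\eps)}(dx)=e^{-\frac{\gamma^2}2(\mathcal E(\rho)+g(x,x)+o(1))}M_\eps(dx)\;.
\]
Therefore \eqref{e:key}, \eqref{e:mult} and \eqref{e:campbell} give the stable convergence, with
\[
\alpha^{-1}\Gamma(1-\alpha)\,a_{\gamma,\rho}^\alpha=e^{-\alpha\gamma^2\mathcal E(\rho)/2}\,c(1)\;.
\]
It remains to compute $c(1)$. Here $W_R=Y-\theta_R*Y$ has the covariance \eqref{e:WRconv}, so $\xi(Q_1)$ has the law of $\xi_R$. Substituting $w=e^{-\gamma y}\xi$, we find that, uniformly in $\xi>0$,
\begin{align*}
\int_0^\infty ye^{\gc y}\bigl(1-e^{-e^{-\gamma y}\xi}\bigr)dy&=\frac{\xi^\alpha}{\gamma^2}\int_0^\xi\log(\xi/w)\,\frac{1-e^{-w}}{w^{1+\alpha}}\,dw\\
&=\frac{\Gamma(1-\alpha)}{\alpha\gamma^2}\,\xi^\alpha\log_+\xi+O(\xi^\alpha)\;.
\end{align*}
The same substitution shows that $\E\xi_R^\alpha$ is a constant multiple of $\int_\R e^{\gc y}\phi_{R,1}(1,y)\,dy$. Split this integral at $\pm y_0$. By Lemma~\ref{l:cR}(i) below, it is at most $C(e^{-\gc y_0}+y_0r^{-1/2}+c_{R,1}(1)/y_0)$. Hence $\E\xi_R^\alpha\to0$, and \eqref{e:const} follows.
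\end{proof}

\subsection{Proof of Theorem~\ref{t:B}}
\begin{proof}
For $\bg\in\R^I$, write $s(\bg)=\sum_i\gamma_i$ and $e_{\bg}(\mathbf y)=e^{\bg\cdot\mathbf y}$. Let $\mathcal H$ be the open half-space $\{s(\bg)>\gc\}$, and let $\mathcal C$ be the set of finite non-negative combinations of the $e_{\bg}$ with $\bg\in\mathcal H$.

\step{1} We begin with a continuity principle. Suppose that $\mathcal N_n$ are random measures on $\R^I$ and that $(\mathcal N_n(e_{\bg}))_{\bg\in\mathcal H}$ converges in the sense of finite-dimensional distributions. Then $\mathcal N_n$ converges in law to some $\mathcal N$, jointly with $\mathcal N_n(e_{\bg})\to\mathcal N(e_{\bg})$.

Indeed, the sequence is vaguely tight. As $\mathcal H$ is open, each $e_{\bg}$ is negligible at infinity compared with some element of $\mathcal C$, so the integrals converge along any convergent subsequence. A measure is determined by its Laplace transform on a countable dense subset of $\mathcal H$, so the limit law is unique. The same argument applies on $D\times\R^I$, with the test functions $f\otimes e_{\bg}$, $f\in C_c^+(D)$.

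\step{2} Let $\mathcal W_R$ be the image of Lebesgue measure on $Q_1$ under $u\mapsto(W^i_R(u)-\gc r)_i$. Let $\mathcal N_R=\sum_n\tau_{-y_n}\mathcal W_{R,n}$, where $(y_n)$ is a Poisson process on $(0,\infty)$ with intensity $\sqrt{2/\pi}\,ye^{\gc y}dy$ and the $\mathcal W_{R,n}$ are independent copies of $\mathcal W_R$.

Adjoining to $\mathbf X_\eps$ finitely many affine combinations $\bg\cdot\mathbf X_\eps/s(\bg)$ preserves admissibility, and the new microscopic fields are the same combinations of the $W^i_R$. We apply Proposition~\ref{p:key} to such enlarged families, with exponents $s(\bg)$. For $F\in\mathcal C$, the quantity $-\log\E e^{-\mathcal N_R(F)}$ is then of the form $c_{R,1}(a)$, and converges to a limit that we denote by $c(F)$. We have
\begin{equation}\label{e:cF}
c\bigl(F(\cdot+h\one)\bigr)=e^{\gc h}c(F)\;,\qquad c(ze_{\bg})=z^{\gc/s(\bg)}c(e_{\bg})\;,\qquad c(e_{\bg})>0\;.
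\end{equation}
Furthermore, if $F$ is a finite sum of functions $f\otimes e_{\bg}$, then
\begin{equation}\label{e:XiF}
\E\bigl[Ze^{-\Xi_\eps(F)}\bigr]\to\E\Bigl[Z\exp\Bigl(-\int c(F(x,\cdot))\,\nu(dx)\Bigr)\Bigr]\;.
\end{equation}

\step{3} The remaining argument is the one used for stable point processes in \cite{Mai}. Since $c(zF)\to0$ as $z\to0$, Step~1 shows that $\mathcal N_R$ converges in law to a random measure $\mathcal N$ with $\E e^{-\mathcal N(F)}=e^{-c(F)}$ on $\mathcal C$. As a limit of infinitely divisible random measures, $\mathcal N$ is infinitely divisible. By \cite[Chapters~3 and~4]{Kal}, there are thus a unique measure $\mathfrak d$ on $\R^I$ and a unique measure $\Pi$ on non-zero measures such that, for all measurable $F\ge0$,
\[
-\log\E e^{-\mathcal N(F)}=\mathfrak d(F)+\int\bigl(1-e^{-\mathfrak n(F)}\bigr)\Pi(d\mathfrak n)\;.
\]
By \eqref{e:cF}, $\mathfrak d(e_{\bg})\le\lim_{z\to\infty}c(ze_{\bg})/z=0$, so $\mathfrak d=0$ and $\Pi\neq0$. Again by \eqref{e:cF} and uniqueness, the image of $\Pi$ under $\tau_h$ is $e^{\gc h}\Pi$.

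Fix $\bg_0\in\mathcal H$. Since $\mathcal N(e_{\bg_0})$ is finite, $\Pi$-almost every $\mathfrak n$ is uniquely of the form $\tau_h\mathfrak n_0$ with $\mathfrak n_0(e_{\bg_0})=1$, and $\Pi(h>0)<\infty$. In the coordinates $(h,\mathfrak n_0)$, the scaling property says that $\Pi$ is the product of $e^{-\gc h}dh$ and a finite measure. After a deterministic shift of $\mathfrak n_0$, the latter is a probability measure, which we take as the law of $\mathcal D$. Hence
\[
c(F)=\int_\R e^{-\gc h}\,\E\bigl[1-e^{-(\tau_h\mathcal D)(F)}\bigr]dh\;,
\]
and the right-hand side of \eqref{e:XiF} equals $\E[Ze^{-\Xi(F)}]$. We conclude by applying Step~1 under each probability measure $Z\,d\P$. The measures in \eqref{e:joint} correspond to vectors $\bg$ with a single non-zero entry. The weights are positive because $\mathcal D\ne0$, and finite because $\mathcal N(e_{\bg})<\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:C}}
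\begin{proof}
Write $M_\gamma=\eps^{-d}e^{\gamma(X_\eps-m_t)}dx$, and let $c_\gamma$ be the corresponding value of $c(1)$. We recover the maximum by letting $\gamma\to\infty$. Fix $\gamma_0>\gc$. Given $U$ as in the statement, let $U^\delta$ be its $\delta$-neighbourhood, with $\delta$ small, and put $\mathsf m=\esssup_UX_\eps-m_t$. For $\gamma\ge\gamma_0$ we have
\begin{equation}\label{e:maxlow}
M_\gamma(U)\le e^{(\gamma-\gamma_0)\mathsf m}M_{\gamma_0}(U)\;.
\end{equation}

\step{1} We prove a bound in the opposite direction. Let $\bar X_n(x)$ be the average of $X_\eps$ over the cube of the grid $2^{-n}\eps\Z^d$ that contains $x$. Let $\mathsf m_n$ be the maximum of $\bar X_n-m_t$ over the union of the cubes of the grid $\eps\Z^d$ that meet $U$. Then $\mathsf m_n$ increases to a limit $\mathsf m_\infty\ge\mathsf m$. By Jensen's inequality, for small $\eps$,
\begin{equation}\label{e:jensen}
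M_\gamma(U^\delta)\ge2^{-nd}e^{\gamma\mathsf m_n}\;.
\end{equation}
Put $\Delta_n=\bar X_n-\bar X_{n-1}$. By \eqref{e:regular}, we have $|\E[\Delta_n(x)X_\eps(y)]|\le C2^{-n\zeta}$, and hence also $|\E[\Delta_n(x)\Delta_{n'}(y)]|\le C2^{-\zeta(n\vee n')}$. Lemma~\ref{l:tight} therefore applies to $\bar X_n+2^{n\zeta/2}\Delta_n$, and shows that
\[
\Sigma=\sum_{n\ge1}2^{-n}\eps^{-d}\int_{U^\delta}e^{\gamma_0(\bar X_n+2^{n\zeta/2}\Delta_n-m_t)}dx
\]
is tight. On a cube where $\mathsf m_n$ is attained, $\Delta_n\ge\mathsf m_n-\mathsf m_{n-1}$. Keeping only this cube gives
\[
\mathsf m_n+2^{n\zeta/2}(\mathsf m_n-\mathsf m_{n-1})\le\gamma_0^{-1}\log\bigl(2^{n(d+1)}\Sigma\bigr)\;.
\]
For $u\in\R$, this bounds the increments of $\mathsf m_n\vee u$, which vanish unless $\mathsf m_n>u$. Summing them, we obtain for all $n\ge0$
\begin{equation}\label{e:chain}
\mathsf m\le\mathsf m_n\vee u+C2^{-n\zeta/4}\bigl(1+|u|+\log_+\Sigma\bigr)\;.
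\end{equation}
Together with Lemma~\ref{l:tight}, the bounds \eqref{e:maxlow}, \eqref{e:jensen} and \eqref{e:chain} show that $\mathsf m$ is tight.

\step{2} We may assume that $Z\ge0$. Let $\mathcal A$ be the event in the statement and let $\eta>0$. Choose continuous functions $\chi_j^\pm$ with values in $[0,1]$ such that $\chi_j^-$ is supported in $U_j$, while $\chi_j^+$ equals $1$ on $U_j^\delta$ and is supported in $U_j^{2\delta}$.

On $\mathcal A$, \eqref{e:maxlow} gives $e^{-\gamma(u_j+\eta)}M_\gamma(\chi_j^-)\le e^{-\gamma\eta-\gamma_0u_j}M_{\gamma_0}(U_j)$, which is small with high probability when $\gamma$ is large. By \eqref{e:key} and $(\chi_j^-)^\alpha\ge\chi_j^-$,
\[
\limsup_{\eps\to0}\E[Z;\mathcal A]\le\E\Bigl[Z\exp\Bigl(-c_\gamma\sum_je^{-\gc(u_j+\eta)}\nu(\chi_j^-)\Bigr)\Bigr]+o(1)\;,\qquad\gamma\to\infty\;.
\]
Next, apply \eqref{e:chain} with $u=u_j-\eta$ and a large fixed $n$. Outside $\mathcal A$ and an event of small probability, we get $\mathsf m_n>u_j-\eta/2$ for one of the sets $U_j$. By \eqref{e:jensen}, it follows that $e^{-\gamma(u_j-\eta)}M_\gamma(\chi_j^+)\ge2^{-nd}e^{\gamma\eta/2}$. By \eqref{e:key} and the subadditivity of $z\mapsto z^\alpha$,
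\[
\liminf_{\eps\to0}\E[Z;\mathcal A]\ge\E\Bigl[Z\exp\Bigl(-c_\gamma\sum_je^{-\gc(u_j-\eta)}\nu(U_j^{2\delta})\Bigr)\Bigr]-o(1)\;,\qquad\gamma\to\infty\;.
\]
Let $\gamma\to\infty$ along a sequence for which $c_\gamma\to c_\infty\in[0,\infty]$. Since $\mathsf m$ is tight, the two bounds exclude $c_\infty=\infty$ and $c_\infty=0$. Finally let $\eta,\delta\to0$, let $\chi_j^-$ increase to the indicator of $U_j$, and recall that $\nu(\partial U_j)=0$ by Proposition~\ref{p:crit}. The last assertion of the theorem follows from Lemma~\ref{l:conv}(a).
\end{proof}

\section{Convergence of the Laplace functional}\label{s:sandwich}
In this section we prove Proposition~\ref{p:key}. The main input is the following law of large numbers, whose proof is given in Section~\ref{s:level}. Fix a bounded cube $U\subset\R^d$ and a mesh parameter $h>0$. For measurable $\phi\colon\R\to[0,\infty)$, set $\tilde\phi(y)=e^{\gc y}\phi(y)$ and
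\[
\mathcal I(\phi)=\sqrt{2/\pi}\int_0^\infty y\,\tilde\phi(y)\,dy\;,\qquad S_t(\phi)=h^d\sum_{x\in U\cap he^{-t}\Z^d}\phi\bigl(m_t-X^\star_t(x)\bigr)\;.
\]

\begin{proposition}\label{p:level}
\leavevmode
\begin{enumerate}[(i)]
\item If $\mathcal I(\phi)<\infty$ and $\tilde\phi$ is bounded on every half-line $[-q,\infty)$, then $S_t(\phi)$ is tight as $t\to\infty$.
\item Suppose that $\mathcal I(\phi_n)<\infty$, $\sup\tilde\phi_n\to0$ and $\mathcal I(\phi_n)\to c\in[0,\infty]$. Then $S_t(\phi_n)\to c\,\mu^\star(U)$ in probability, as $t\to\infty$ and then $n\to\infty$.
\end{enumerate}
\end{proposition}

\subsection{The contribution of one block}
\begin{lemma}\label{l:cR}
\leavevmode
\begin{enumerate}[(i)]
\item For all $a$ and $\ell$, we have $c_{R,\ell}(a)<\infty$, and $\sup_ye^{\gc y}\phi_{R,\ell}(a,y)\le C_{a,\ell}\,r^{-1/2}$ for large $R$.
\item Every sequence $R\to\infty$ has a subsequence along which $c_{R,\ell}(a)$ converges in $[0,\infty]$ for all $a$ and $\ell$. The limit $c(a)$ does not depend on $\ell$. It is non-decreasing and subadditive in $a$, and satisfies \eqref{e:hom}.
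\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{e:covW}, the covariance of $W_R$ on $Q_\ell$ is $r-\log(|u-v|\vee1)+O(1)$, with a constant depending on $\ell$. The finiteness in (i) follows from $\phi_{R,\ell}(a,y)\le\sum_ia_ie^{-\gamma_iy}\E\xi^i(Q_\ell)$.

\step{1} On a cell $P$, the covariance of $W^i_R$ lies between $r'=r-C$ and $r+C$. We compare with a constant field of variance $r'$, using Lemma~\ref{l:kahane}(i) with $\Phi(z)=-(1\wedge z)$, and then apply the Cameron--Martin formula:
\begin{align*}
\E\bigl[1\wedge a_ie^{-\gamma_iy}\xi^i(P)\bigr]&\le\mathbf E\bigl[1\wedge Ce^{\gamma_i(\beta_{r'}-\gc r'-y)}\bigr]\\
&\le\frac{e^{-dr'}}{\sqrt{2\pi r'}}\int_\R e^{\gc b}\bigl(1\wedge Ce^{-\gamma_i(b+y)}\bigr)db\le Ce^{-dr}r^{-1/2}e^{-\gc y}\;.
\end{align*}
Summing over $i$ and over the $\ell^de^{dr}$ cells proves (i).

\step{2} Let $Q,Q'\subset Q_\ell$ be unions of cells at distance at least $\delta R$ from each other, with $\delta>0$ fixed. We claim that, uniformly over such sets,
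\begin{equation}\label{e:pair}
\int_0^\infty ye^{\gc y}\,\E\bigl[\Phi_Q(a,y)\Phi_{Q'}(a,y)\bigr]dy\to0\qquad\text{as }R\to\infty\;.
\end{equation}
We have $\Phi_Q(a,y)\le e^{-\gc y}\sum_i\sum_{P\subset Q}(a_i\xi^i(P))^{\alpha_i}$, where $P$ runs over cells. If $P$ has corner $z$, then
\[
\xi^i(P)^{\alpha_i}=e^{\gc W^1_R(z)-2dr}\Bigl(\int_Pe^{\gamma_i(W^i_R(u)-W^1_R(z))}du\Bigr)^{\alpha_i}\;.
\]
Take $P\subset Q$ and $P'\subset Q'$, with corners $z$ and $z'$, and tilt by $e^{\gc(W^1_R(z)+W^1_R(z'))}$. The covariance of these two variables is bounded, so the tilt has mass at most $Ce^{2dr}$. Under the tilted law, the increments within $P$ and within $P'$ have bounded means and variances. Hence $\E[\xi^i(P)^{\alpha_i}\xi^j(P')^{\alpha_j}]\le Ce^{-2dr}$. Summing over cells gives $\E[\Phi_Q\Phi_{Q'}]\le Ce^{-2\gc y}$. This expectation also tends to $0$ for each $y$ by (i), so \eqref{e:pair} follows by dominated convergence.

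\step{3} The functions $c_{R,1}$ are non-decreasing, concave and subadditive, and vanish at $0$. Choose a subsequence along which they converge at all rational $a$. For any $a$ and $z>1$, there is a rational $a'$ with $a'\le a\le za'$, and then $c_{R,1}(a')\le c_{R,1}(a)\le zc_{R,1}(a')$. So they converge everywhere.

Given $\ell_1$, $\ell_2$ and an integer $p$, let $\ell$ be a common integer multiple of $(1+2^{-p})\ell_1$ and $\ell_2$. Tiling $Q_\ell$ with translates of $Q_{\ell_2}$ and using $\Phi_{Q\cup Q'}\le\Phi_Q+\Phi_{Q'}$ gives $c_{R,\ell}\le c_{R,\ell_2}$. On the other hand, $Q_\ell$ contains $(\ell/\ell_1)^d(1+2^{-p})^{-d}$ translates $Q^{(n)}$ of $Q_{\ell_1}$ at mutual distance at least $2^{-p}\ell_1R$. Bonferroni's inequality reads
\[
\Phi_{Q_\ell}\ge\sum_n\Phi_{Q^{(n)}}-\sum_{n<n'}\Phi_{Q^{(n)}}\Phi_{Q^{(n')}}\;.
\]
With \eqref{e:pair}, it yields $c_{R,\ell_2}\ge c_{R,\ell}\ge(1+2^{-p})^{-d}c_{R,\ell_1}-o(1)$. Since $\ell_1$, $\ell_2$ and $p$ are arbitrary, the limit exists for every $\ell$ and does not depend on it.

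Finally, multiplying each $a_i$ by $e^{\gamma_ih}$ translates $\phi_{R,1}(a,\cdot)$ by $h$, so
\[
c_{R,1}\bigl((e^{\gamma_ih}a_i)_i\bigr)=e^{\gc h}\sqrt{2/\pi}\int_{-h}^\infty(y+h)e^{\gc y}\phi_{R,1}(a,y)\,dy\;.
\]
Bounded ranges of $y$ contribute $o(1)$ by (i), and $(y+h)/y\to1$ as $y\to\infty$. This proves \eqref{e:hom}.
\end{proof}

Until the last step of the proof of Proposition~\ref{p:key}, we let $R\to\infty$ along a fixed subsequence as in (ii). Let $\mathsf e_i$ be the coordinate vectors. If all the $c(\mathsf e_i)$ are finite, then $c$ is continuous, because
\[
|c(a)-c(a')|\le\sum_ic(\mathsf e_i)\,|a_i-a'_i|^{\alpha_i}\;.
\]

\subsection{Fields with independent blocks}
Put $s=t-r$ and let $\ell'\le\ell$. To each point $b\in\ell R\eps\Z^d$ we attach the \emph{block} $b+\eps Q_{\ell'}$ and an independent copy $W_{R,b}$ of $W_R$. Given a field $H$ independent of these copies, we define on the union of the blocks
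\begin{equation}\label{e:model}
\hat X^i(x)=H(b)+W^i_{R,b}\bigl((x-b)/\eps\bigr)\;,\qquad x\in b+\eps Q_{\ell'}\;.
\end{equation}
For $f$ as in Proposition~\ref{p:key}, we set $\hat F=\sum_i\eps^{-d}\int f_i\,e^{\gamma_i(\hat X^i-m_t)}dx$, where the integral is over the union of the blocks.

\begin{lemma}\label{l:model}
Let $L\ge0$ and $\Delta\in\R$. Let $G$ be a random continuous function on a neighbourhood of the supports of the $f_i$, independent of $X^\star_{L,\infty}$, and let $H=G+X^\star_{L,L+s-\Delta}$. If $c$ is finite, then, as $\eps\to0$ and then $R\to\infty$,
\[
\E e^{-\hat F}\to\E\exp\Bigl(-(\ell'/\ell)^d\int c(f(x))\,e^{\gc G(x)-d\Delta}\,\mu^\star_L(dx)\Bigr)\;.
\]
If $c(\mathsf e_i)=\infty$ and $f_i\neq0$ for some $i$, then the limit is $0$.
\end{lemma}
\begin{proof}
By conditioning, we may assume that $G$ is deterministic. Put $t'=s-\Delta$ and $\tilde X_u=X^\star_{L,L+u}(e^{-L}\,\cdot)$. The points $e^Lb$ run over $he^{-t'}\Z^d$, with $h=\ell e^{L-\Delta}$ independent of $R$. With $y_b=m_{t'}-\tilde X_{t'}(e^Lb)$, we have
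\[
m_t-\gc r-H(b)=y_b-G(b)+\gc\Delta+o(1)\;,\qquad\eps\to0\;.
\]
Set $\mathsf a_i(x)=f_i(x)e^{\gamma_i(G(x)-\gc\Delta)}$, and cover the supports with finitely many small disjoint cubes $U$. For small $\eps$, $\hat F$ lies between two sums of the form
\[
\hat F'=\sum_U\sum_{b\in U}\sum_ia_{U,i}\,e^{-\gamma_iy_b}\,\xi^i_b(Q_{\ell'})\;,
\]
where $\xi^i_b$ is built from $W_{R,b}$. The constant vectors $a_U$ are arbitrarily close to the values of $\mathsf a$ on $U$ when the cubes are small enough. For such a sum,
\[
\E[e^{-\hat F'}\,|\,H]=\prod_b(1-\phi_b)\;,\qquad\phi_b=\phi_{R,\ell'}(a_U,y_b)\quad\text{for }b\in U\;.
\]
This product differs from $\exp(-\sum_b\phi_b)$ by at most $2\max_b\phi_b$. The maximum tends to $0$ in probability, by Lemmas~\ref{l:cR}(i) and~\ref{l:facts}(iii). By Lemma~\ref{l:cR}, Proposition~\ref{p:level}(ii) applies to $\tilde X$ on the cube $e^LU$, and gives
\[
\sum_{b\in U}\phi_b\;\to\;h^{-d}\,(\ell')^dc(a_U)\,e^{dL}\mu^\star_L(U)=(\ell'/\ell)^de^{d\Delta}c(a_U)\,\mu^\star_L(U)\;.
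\]
If $c$ is finite, we refine the cubes and use $c(\mathsf a(x))=e^{\gc G(x)-2d\Delta}c(f(x))$, which follows from \eqref{e:hom}. In the other case, the lower sum has $c(a_U)=\infty$ for some $U$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:key}}
\begin{proof}
Put $F_\eps=\sum_iM^i_\eps(f_i)$. Let $A\subset D$ be a compact neighbourhood of the supports, fix $\eta\in(0,1)$, and take $G$, $L$ and $\hat K$ from Lemma~\ref{l:ref}. The constants in $O(\eta)$ depend only on $d$ and the $\gamma_i$. The constants denoted by $C$ depend only on $d$, $\kappa$, the supremum of $|g|$ on $A\times A$, and the bound in (H1).

\step{1} We define two comparison fields. Let $\sigma\ge1$, $L'\ge L$ and $L''=L'+\sigma$, and let $V$ be an independent copy of $X^\star_{L',L''}$. Set
\begin{gather*}
G^-=G+X^\star_{L,L'}\;,\qquad G^+=G+X^\star_{L,L''}+V\;,\\
s^\pm=s+g^\star\mp\sigma\;,\qquad H^\pm=G^\pm+X^\star_{L'',s^\pm}\;.
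\end{gather*}
Thus $H^+$ moves an amount $\sigma$ of variance from the finest scales to the scale $e^{-L'}$, and $H^-$ does the opposite. Lemma~\ref{l:ref} gives
\begin{equation}\label{e:covH}
\begin{aligned}
\Var H^\pm(x)&=s+g(x,x)+O(\eta)\;,\\
\Cov(H^\pm(x),H^\pm(y))&=\hat K(x,y)\pm K^\star_{L',L''}(x-y)-K^\star_{s^\pm,\infty}(x-y)\;,\qquad x\neq y\;.
\end{aligned}
\end{equation}
Choose $\delta>0$ such that $K^\star_{L',L''}\ge\sigma-1$ on the ball of radius $2\delta$. By \eqref{e:Kstar}, for $0<|x-y|\le2\delta$,
\begin{equation}\label{e:covH2}
\Bigl|\Cov(H^\pm(x),H^\pm(y))-\min\Bigl(\log\frac1{|x-y|}\pm\sigma,\;s+g^\star\Bigr)\Bigr|\le C\;.
\end{equation}

Let $\hat X^\pm$ and $\hat F^\pm$ be given by \eqref{e:model} with $H=H^\pm$ and the following blocks. For $\hat X^-$ we take $\ell'=\ell$, so that the blocks tile $\R^d$, and we choose $\ell$ so small that $\psi\le\eta$ on $[-\ell,\ell]^d$. For $\hat X^+$ we take $\ell-\ell'=\ell_0$, where $\ell_0\geq 1$ is a large integer, and we choose $\ell$ so large that $(\ell'/\ell)^d\ge1-\eta$.

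\step{2} We claim that $\ell_0$ and $\sigma$ can be chosen independently of $L'$ so that, for large $R$ and then small $\eps$,
\begin{equation}\label{e:sandwich}
\Cov\hat X^-\le K_\eps+O(\eta)\;,\qquad\Cov\hat X^+\ge K_\eps-O(\eta)\;,
\end{equation}
and the variances of $\hat X^\pm$ agree with those of $\mathbf X_\eps$ up to $O(\eta)$. We omit the indices $i,j$, and consider points $x,y$ of the supports lying in the blocks of $b$ and $b'$.

Suppose first that $b=b'$. Since $b/\eps\in\Z^d$, it follows from \eqref{e:covH}, \eqref{e:covW} and (H3) that the covariance of $\hat X^\pm$ equals
\[
K_\eps(x,y)+\psi\bigl((x-y)/(R\eps)\bigr)+O(\eta)\;.
\]
The claim holds in this case because $\psi\ge\psi(0)=0$, and $\psi\le\eta$ on the small blocks.

If $b\ne b'$, the covariance is $\Cov(H^\pm(b),H^\pm(b'))$. For $|x-y|\ge\delta$, it equals $K_\eps(x,y)\pm K^\star_{L',L''}(b-b')+O(\eta)$ by \eqref{e:covH} and (H2), and we use $K^\star_{L',L''}\ge0$.

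It remains to consider $b\ne b'$ and $|x-y|<\delta$. For $\hat X^-$, we have $|x-y|\vee\eps\le(1+\sqrt d)|b-b'|$. By \eqref{e:covH2} and (H1), the covariance is then at most $K_\eps(x,y)-\sigma+C$. For $\hat X^+$, the gaps between the blocks give $|x-y|\ge\ell_0R\eps$. Hence $|b-b'|\le(1+\sqrt d\,\ell)|x-y|$ and $s\ge\log(1/|x-y|)+\log\ell_0$. By \eqref{e:covH2} and (H1), the covariance is at least
\[
K_\eps(x,y)+\min\bigl(\sigma-\log(1+\sqrt d\,\ell),\ \log\ell_0\bigr)-C\;.
\]
We choose first $\ell_0$, then $\ell$, and then $\sigma$ large enough. This proves \eqref{e:sandwich}.

Now apply Lemma~\ref{l:kahane}(iii) to the fields $(x,i)\mapsto\gamma_iX^i_\eps(x)$ and $(x,i)\mapsto\gamma_i\hat X^{\pm,i}(x)$. Discarding the gaps can only decrease $F_\eps$, so we obtain
\begin{equation}\label{e:twosided}
\E e^{-\hat F^-}-O(\eta)\le\E e^{-F_\eps}\le\E e^{-\hat F^+}+O(\eta)\;.
\end{equation}

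\step{3} Lemma~\ref{l:model} applies to $H^\pm$, with $G^\pm$, $L''$ and $\Delta^\pm=L''\pm\sigma-g^\star$ in place of $G$, $L$ and $\Delta$. Suppose that $c(\mathsf e_i)=\infty$. Then \eqref{e:twosided} shows, as $\eta$ is arbitrary, that $F_\eps\to\infty$ in probability whenever $f_i\neq0$. This contradicts Lemma~\ref{l:tight}, so $c$ is finite and continuous.

Put $\mathsf f(x)=c(f(x))e^{dg(x,x)}$ and $\hat\mu^\pm=e^{\gc G^\pm-d\Var G^\pm}\mu^\star_{L''}$. By \eqref{e:covH}, we have $\Delta^\pm=\Var G^\pm(x)-g(x,x)+O(\eta)$. Lemma~\ref{l:model}, \eqref{e:twosided} and \eqref{e:mult} thus give
\begin{equation}\label{e:twosided2}
\E e^{-\hat\mu^-(\mathsf f)}-O(\eta)\le\liminf_{\eps\to0}\E e^{-F_\eps}\le\limsup_{\eps\to0}\E e^{-F_\eps}\le\E e^{-\hat\mu^+(\mathsf f)}+O(\eta)\;.
\end{equation}

\step{4} We show that $\hat\mu^\pm(\mathsf f)\to\hat\mu(\mathsf f)$ in probability as $L'\to\infty$. We have $\hat\mu=\chi\hat\mu^-$ and $\hat\mu^+=\chi'\hat\mu$, where $\chi=e^{\gc X^\star_{L',L''}-d\sigma}$ is independent of $\hat\mu^-$, and its copy $\chi'$ is independent of $\hat\mu$. The field $\chi$ has mean one, satisfies $\E[\chi(x)\chi(y)]\le e^{2d\sigma}$, and is uncorrelated at distances beyond $e^{-L'}$. For a finite random measure $\lambda$ on $A$ independent of $\chi$, it follows that
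\begin{equation}\label{e:condvar}
\E\bigl[(\lambda(\chi\mathsf f)-\lambda(\mathsf f))^2\,\big|\,\lambda\bigr]\le e^{2d\sigma}\,\|\mathsf f\|_\infty^2\;\lambda(A)\,\sup_x\lambda\bigl(B(x,e^{-L'})\bigr)\;.
\end{equation}
For $\lambda=\hat\mu$, the right-hand side tends to $0$ because $\hat\mu$ has no atoms, which settles the case of $\hat\mu^+$. For $\lambda=\hat\mu^-$, the Paley--Zygmund inequality gives
\[
\P\bigl(\hat\mu(B)\ge\tfrac12\hat\mu^-(B)\,\big|\,\hat\mu^-\bigr)\ge\tfrac14e^{-2d\sigma}
\]
for any set $B$, possibly depending on $\hat\mu^-$. Hence $\hat\mu^-(A)$ is tight and $\sup_x\hat\mu^-(B(x,e^{-L'}))\to0$ in probability, so \eqref{e:condvar} applies again.

We now let $L'\to\infty$ in \eqref{e:twosided2}, use \eqref{e:muhat}, and let $\eta\to0$. This proves \eqref{e:key} for $Z=1$.

\step{5} Take $f_i=a_i\varphi^{\gamma_i}$ for a non-zero $\varphi\in C_c^+(D)$. The limit in \eqref{e:key} is then $\E\exp(-c(a)\nu(\varphi^{\gc}))$, which determines $c(a)$. So $c$ does not depend on the subsequence, and $c_{R,1}\to c$. If $c(a)=0$ for some $a\neq0$, then $F_\eps\to0$ in probability, which contradicts Lemma~\ref{l:tight}.

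It remains to treat general $Z$. For $\varphi\in C_c^\infty(D)$, let $\mathcal Z$ and $\mathcal Z_\eps$ be the exponentials of $\langle X,\varphi\rangle$ and $\langle X^1_\eps,\varphi\rangle$, normalised to have mean one. By (H1), (H2), (H4) and Scheff\'e's lemma, $\mathcal Z_\eps\to\mathcal Z$ in $L^1$. Tilting by $\mathcal Z_\eps$ shifts $X^i_\eps$ by $\int K^{i1}_\eps(\cdot,y)\varphi(y)dy$. By (H1) and (H2), this converges locally uniformly to the continuous function $K\varphi$. The case $Z=1$, together with \eqref{e:mult} and \eqref{e:hom}, gives
\[
\lim_{\eps\to0}\E[\mathcal Ze^{-F_\eps}]=\E\exp\Bigl(-\int c(f)\,e^{\gc K\varphi}\,d\nu\Bigr)=\E\Bigl[\mathcal Z\exp\Bigl(-\int c(f)\,d\nu\Bigr)\Bigr]\;.
\]
The last equality is the Cameron--Martin formula applied to the approximations in Proposition~\ref{p:crit}. The variables $\mathcal Z$ span a dense subspace of $L^1(\sigma(X))$, so the proof is complete.
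\end{proof}

\section{Level sets of the $\star$-scale invariant field}\label{s:level}

\subsection{Brownian estimates}
Let $p_u(a,b)=\sqrt{2/(\pi u)}\,e^{-(a^2+b^2)/2u}\sinh(ab/u)$, $a,b>0$, be the transition density of Brownian motion killed at $0$. It satisfies
\begin{equation}\label{e:p}
e^{-(a^2+b^2)/2u}\le\frac{p_u(a,b)}{\sqrt{2/\pi}\;ab\,u^{-3/2}}\le1\;,\qquad\int_0^\infty b\,p_u(a,b)\,db=a\;,\qquad\int_0^\infty p_u(a,b)\,db\le1\wedge\frac a{\sqrt u}\;.
\end{equation}
Consider a Brownian motion started at $a$, killed at $0$ for a time $u_1$, and then killed at $l\ge0$ for a further time $u_2$. By \eqref{e:p}, its density at $l+w$ is
\begin{equation}\label{e:twolevel}
\int_0^\infty p_{u_1}(a,l+b)\,p_{u_2}(b,w)\,db\le\sqrt{2/\pi}\;a\,u_1^{-3/2}\Bigl(w+l\Bigl(1\wedge\frac w{\sqrt{u_2}}\Bigr)\Bigr)\;.
\end{equation}
Set $B_u(x)=\gc u-X^\star_u(x)$. By Girsanov's theorem, for every functional $\Phi\ge0$ of the path on $[0,u]$,
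\begin{equation}\label{e:mto}
\E\bigl[\Phi(B_\cdot(x))\bigr]=e^{-du}\,\mathbf E\bigl[e^{\gc\beta_u}\Phi(\beta)\bigr]\;.
\end{equation}

\subsection{Proof of Proposition~\ref{p:level}}
\begin{proof}
Let $\phi$ be as in (i), and put
\[
\lambda=\frac3{2\gc}\log t\;,\qquad T=\lfloor t^{7/8}\rfloor\;,
\]
so that $m_t-X^\star_t=B_t-\lambda$ and $e^{\gc\lambda}=t^{3/2}$. Fix a large $q$, and take $t$ large in terms of $q$. The constants $C_q$ may depend on $q$, $U$ and $h$, but not on $\phi$. We call a path \emph{regular} if it stays above $-q$ on $[0,t]$ and above $\lambda$ on $[t-T,t]$. We write $S_t(\phi)=S^\reg+S^\irr$, according to whether $B_\cdot(x)$ is regular.

\step{1} Let $\mathcal G_q$ be the event that, for all $x\in U$,
\[
B_u(x)>-q\quad\text{for }u\ge0\;,\qquad B_u(x)\ge\lambda-q-C_0\log(1+t-u)\quad\text{for }u\in[t-T,t]\;.
\]
We claim that $\lim_{q\to\infty}\liminf_{t\to\infty}\P(\mathcal G_q)=1$ for a suitable constant $C_0$. The first condition is covered by Lemma~\ref{l:facts}(i). For the second, stop at the first time the field reaches a given level, and note that the later increment at a point where it does so is symmetric. With Lemma~\ref{l:facts}(iii), this gives for $0\le j<T$
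\[
\P\Bigl(\sup_{u\le t-j}\sup_UX^\star_u>m_{t-j}+z_j\Bigr)\le2Ce^{-z_j/C}\;,\qquad z_j=q-\gc-1+C_0\log(1+j)\;.
\]
Outside this event, the second condition holds for $u\in[t-j-1,t-j]$. Taking $C_0=2C$ and summing over $j$ proves the claim.

\step{2} We show that
\begin{equation}\label{e:irr}
\limsup_{t\to\infty}\E[S^\irr;\mathcal G_q]\le C_q\int_{-q}^\infty\log(2+|y|)\,\tilde\phi(y)\,dy\;.
\end{equation}
On $\mathcal G_q$, the minimum over $[t-T,t]$ of an irregular path lies in $(\lambda-n-1,\lambda-n]$ for some integer $n\in[0,\lambda+q]$. It is attained at a time $t-j$ with $j\ge J_n=(e^{(n-q)/C_0}-1)_+$. The path therefore belongs to the set $\mathcal A_n$ of paths that
\begin{itemize}
\item stay above $-q-1$ on $[0,t]$ and above $\lambda-n-1$ on $[t-T,t]$, and
\item are at most $\lambda-n$ at some time $t-j$ with $J_n\le j\le T$.
\end{itemize}
We bound the density of $\beta_t$ at $\lambda+y$ on $\mathcal A_n$ by reversing time. After subtracting $\lambda-n-1$, the reversed path starts from $w=y+n+1$ and must stay positive up to time $T$. Let $\tau$ be the first time in $[J_n,T]$ at which it is at most $1$. We use the strong Markov property at $\tau$, and then \eqref{e:twolevel} with $a=q+1$, $l=\lambda-n+q$, $u_1=t-T$ and $u_2=T-\tau$. The remaining part of the path contributes at most $C_qt^{-3/2}$ if $\tau\le T/2$, and at most $C_q\lambda t^{-3/2}$ otherwise.

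By \eqref{e:p}, the reversed path survives up to time $J_n$ with probability at most $1\wedge wJ_n^{-1/2}$, and up to time $T/2$ with probability at most $2wT^{-1/2}$. So the density is at most
\[
C_q\,t^{-3/2}\bigl(1\wedge wJ_n^{-1/2}+\lambda wT^{-1/2}\bigr)\;.
\]
Since $J_n$ grows exponentially, the sum over $n\le\lambda+q$ is at most
\[
C_q\,t^{-3/2}\bigl(\log(2+|y|)+\lambda^3T^{-1/2}(1+|y|)\bigr)\;.
\]
There are $O(e^{dt})$ lattice points, and $B_t(x)-\lambda\ge-q$ on $\mathcal G_q$. Hence \eqref{e:irr} follows from \eqref{e:mto}.

\step{3} Let $\mathsf M_u=\E[S^\reg\,|\,\mathcal F_u]$. By \eqref{e:mto},
\[
\mathsf M_u=h^de^{-dt}\sum_x\Theta_u(x)\;,\qquad\Theta_u(x)=e^{du-\gc B_u(x)}\,\Lambda_u(B_u(x))\,\mathbf 1\{B_\cdot(x)\text{ is regular on }[0,u]\}\;,
\]
where
\[
\Lambda_u(b)=t^{3/2}\,\mathbf E\bigl[\tilde\phi(\beta_t-\lambda)\,;\ \beta\text{ is regular on }[u,t]\ \big|\ \beta_u=b\bigr]\;.
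\]
Apply \eqref{e:twolevel} with $a=b+q$, $l=\lambda+q$, $u_1=t-T-u$ and $u_2=T$. This gives
\begin{equation}\label{e:Lam1}
\Lambda_u(b)\le C(b+q)\,\mathcal I(\phi)\;,\qquad u\le t/2\;.
\end{equation}
In particular $\E S^\reg=\mathsf M_0\le C_q\mathcal I(\phi)$. Together with Steps~1 and~2, this proves (i).

For fixed $u=L$, the same application of \eqref{e:twolevel} shows that $\Lambda_L(b)\le(1+o(1))(b+q)\mathcal I(\phi)$. For the matching lower bound, use the first inequality in \eqref{e:p} in the integral in \eqref{e:twolevel}. The probability measure $w^{-1}b'p_T(w,b')\,db'$ is the law of a three-dimensional Bessel process at time $T$, so it is concentrated on $b'=O(\sqrt T)=o(\sqrt t)$, where the exponential factor tends to $1$. By Fatou's lemma, it follows that $\Lambda_L(b)\to(b+q)\mathcal I(\phi)$, uniformly for bounded $b>-q$. On the event $\{\inf_{u\ge0}\inf_UB_u\geq -q$, with the infimum not attained$\}$, which contains $\mathcal G_q$, the sum $\mathsf M_L$ is a Riemann sum and
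\begin{equation}\label{e:ML}
\lim_{t\to\infty}\mathsf M_L=\mathcal I(\phi)\int_U\bigl(B_L(x)+q\bigr)e^{\gc X^\star_L(x)-dL}\,dx\;.
\end{equation}
By Lemma~\ref{l:facts}(i), the integral converges almost surely to $\mu^\star(U)$ as $L\to\infty$.

\step{4} Write $\|\tilde\phi\|=\sup_{y>0}\tilde\phi(y)$. We show that, for $L\ge2$,
\begin{equation}\label{e:var}
\limsup_{t\to\infty}\E\bigl[(S^\reg-\mathsf M_L)^2\bigr]\le C_q\Bigl(\mathcal I(\phi)^2L^{-1/2}+\|\tilde\phi\|\,\mathcal I(\phi)+\|\tilde\phi\|^2\Bigr)\;.
\end{equation}
We decompose $S^\reg-\mathsf M_L$ into martingale increments over the intervals $[u',u]$, where $u=t-j>L$ for an integer $j\ge0$, and $u'=(u-1)\vee L$. Given $\mathcal F_{u'}$, the variables $\Theta_u(x)$ and $\Theta_u(x')$ are independent when $|x-x'|\ge e^{-u'}$. Each of the $O(e^{dt})$ lattice points has $O(e^{d(t-u)})$ lattice points within this distance. By the Cauchy--Schwarz inequality and \eqref{e:mto},
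\[
\E\bigl[(\mathsf M_u-\mathsf M_{u'})^2\bigr]\le Ce^{-du}\,\E[\Theta_u(x)^2]=Cv_u\;,
\]
where
\[
v_u=\mathbf E\bigl[e^{-\gc\beta_u}\Lambda_u(\beta_u)^2\,;\ \beta\text{ is regular on }[0,u]\bigr]\;.
\]
We distinguish three ranges of $u$.

\emph{The range $u\le t/2$.} By \eqref{e:p} and \eqref{e:Lam1}, $v_u\le C_q\mathcal I(\phi)^2u^{-3/2}$. The sum of these terms is at most $C_q\mathcal I(\phi)^2L^{-1/2}$.

\emph{The range $t/2<u\le t-T$.} Keeping only the barrier at $-q$, we get from \eqref{e:p} that $\Lambda_u(b)\le C_{q,\phi}\,\lambda\,(t/j)^{3/2}(b+q)$. Hence $v_u\le C_{q,\phi}\,\lambda^2t^{3/2}j^{-3}$. The sum over $j\ge T$ is $O(\lambda^2t^{3/2}T^{-2})=O(\lambda^2t^{-1/4})$, which tends to $0$.

\emph{The range $0\le j<T$.} Here $\Lambda_u(\lambda+w)=t^{3/2}\tilde\Lambda_j(w)$, where $\tilde\Lambda_0=\tilde\phi$ and, for $j\ge1$,
\[
\tilde\Lambda_j(w)=\int_0^\infty p_j(w,y)\,\tilde\phi(y)\,dy\le\min\bigl(\|\tilde\phi\|,\ wj^{-3/2}\mathcal I(\phi)\bigr)\;.
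\]
By \eqref{e:twolevel}, the density of $\beta_u$ at $\lambda+w$, on regular paths, is at most $C_qt^{-3/2}(w+\lambda\mathbf 1_{j>T/2})$. Since $e^{-\gc(\lambda+w)}=t^{-3/2}e^{-\gc w}$, the powers of $t$ cancel and
\[
v_u\le C_q\int_0^\infty\bigl(w+\lambda\mathbf 1_{j>T/2}\bigr)e^{-\gc w}\,\tilde\Lambda_j(w)^2\,dw\;.
\]
The sum over $j$ is at most $C_q\|\tilde\phi\|\bigl(\|\tilde\phi\|+\mathcal I(\phi)(1+\lambda T^{-1/2})\bigr)$. This proves \eqref{e:var}.

\step{5} We prove (ii), assuming first that $c<\infty$. Splitting the integral at a large fixed value of $y$ shows that the right-hand side of \eqref{e:irr} tends to $0$ along $\phi_n$. We have
\[
|S_t(\phi_n)-c\mu^\star(U)|\le S^\irr+|S^\reg-\mathsf M_L|+|\mathsf M_L-c\mu^\star(U)|\;.
\]
On $\mathcal G_q$, the three terms are controlled by \eqref{e:irr}, \eqref{e:var} and \eqref{e:ML} respectively. We conclude by sending $t$, $n$, $L$ and $q$ to infinity, in this order. If $c=\infty$, apply the finite case to $c'\phi_n/\mathcal I(\phi_n)\le\phi_n$, let $c'\to\infty$, and use $\mu^\star(U)>0$.
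\end{proof}

\subsection{Proof of Lemma~\ref{l:tight}}
\begin{proof}
Let $\Sigma_\eps$ be the quantity in the statement. Let $\Sigma^\star_\eps$ be the same quantity for the field $Y^\star_\eps(x,n)=X^\star_t(\eps\lfloor x/\eps\rfloor)$, which also satisfies the hypothesis. Put $\phi(y)=e^{-\gamma y}$ and $h=1$. Then $\Sigma^\star_\eps$ lies between the sums $S_t(\phi)$ for a cube inside $A$ and for a cube containing a neighbourhood of $A$. It is therefore tight, by Proposition~\ref{p:level}(i).

The functions $\phi_n(y)=n^{-2}e^{-\gc y}\mathbf 1_{[0,n]}(y)$ satisfy the hypotheses of Proposition~\ref{p:level}(ii) with $c=(2\pi)^{-1/2}$, and $\phi_n\le C_n\phi$. Since $\mu^\star$ has full support, $1/\Sigma^\star_\eps$ is tight as well.

The covariances of $Y_\eps$ and $Y^\star_\eps$ differ by at most a constant $C$. By Lemma~\ref{l:kahane}(i), there is a random variable $\chi\in(0,\infty)$, independent of the fields and with a law not depending on $\eps$, such that for all $z>0$
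\[
\E e^{-z\Sigma_\eps}\le\E e^{-z\chi\Sigma^\star_\eps}\;,\qquad\E e^{-z\Sigma^\star_\eps}\le\E e^{-z\chi\Sigma_\eps}\;.
\]
One can take for $\chi$ a small multiple of $e^{\gamma\beta_C}$. Letting $z\to\infty$ in the first inequality shows that $1/\Sigma_\eps$ is tight, and letting $z\to0$ in the second shows that $\Sigma_\eps$ is tight.
\end{proof}

\end{document}
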